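\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\bC}{\mathbb C}

\begin{document}
\title[On the criterion of global non-oscillation]
{On the Novikov--Shapiro criterion of global non-oscillation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the criterion of Novikov and Shapiro for global
non-oscillation of a linear differential equation with polynomial coefficients,
and of the accompanying uniform bound for the number of zeros. The statement in
their preprint needs one correction: a globally non-oscillating equation is
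Fuchsian only after its solutions are divided by a common factor $e^{R}$, with
$R$ rational. We prove the corrected criterion for all equations, without using
the asymptotic theory of irregular singular points.
\end{abstract}

\subjclass[2020]{Primary 34M03, Secondary 34M10}
\keywords{Fuchsian equations, global non-oscillation, characteristic exponents,
monodromy}
\maketitle

\section{Introduction}

A linear differential equation is \emph{non-oscillating} in a simply connected
domain if none of its nontrivial solutions has infinitely many zeros there.
Zeros can accumulate only at singular points of the equation. For Fuchsian
points with real characteristic exponents, bounds for the number of zeros were
developed in connection with Hilbert's 16th problem, see \cite{RY}, \cite{BY}.
Novikov and Shapiro \cite{NS} allowed complex exponents and asked which
equations are non-oscillating on the whole slit Riemann sphere.

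\medskip
Their setting is as follows. Let
\begin{equation}\label{eq:pol}
P_k(z)y^{(k)}+P_{k-1}(z)y^{(k-1)}+\dots+P_0(z)y=0
\end{equation}
be an equation whose coefficients are polynomials without a common root. Its
singular set $S\subset\bC P^1$ consists of the roots of $P_k$, and of $\infty$
if the equation written in the chart $1/z$ is singular at the
origin.\footnote{The test at $\infty$ printed in \cite{NS} detects only an
irregular singularity. A Fuchsian one has to be included as well, or the
solutions need not be single-valued off a cut.}

\begin{defi}
An \emph{admissible cut} is a tree embedded in $\bC P^1$ with vertex set $S$,
whose edges are smooth arcs having tangents at their endpoints.
Equation~\eqref{eq:pol} is \emph{globally non-oscillating} if it is
non-oscillating in the complement of every admissible cut.
\end{defi}

The main theorem of \cite{NS} says that global non-oscillation is equivalent to
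Conditions (i) and (ii) below, imposed on \eqref{eq:pol} itself. In that form
the necessity of (i) is false. The equation $y'=y$ is a counterexample, and so is
\[
2zy''+(1-4z)y'+(2z-1)y=0 .
\]
The latter is irregular at $\infty$, while each nontrivial solution
$e^z(c_1+c_2\sqrt z)$ has at most one zero off a cut.

A common exponential factor turns out to be the only obstruction. To remove it,
use partial fractions to write
\[
\frac{P_{k-1}(z)}{P_k(z)}=-kR'(z)+\sum_{p}\frac{c_p}{z-p},
\qquad R\in\bC(z),\quad c_p\in\bC .
\]
We call the equation satisfied by the functions $e^{-R}y$ the
\emph{normalization} of \eqref{eq:pol}. In its monic form, the derivative of
order $k-1$ has the coefficient $\sum_p c_p/(z-p)$.

\begin{tm}\label{th:main}
Equation \eqref{eq:pol} is globally non-oscillating if and only if its
normalization has the following two properties:
\begin{itemize}
\item[(i)] all its singular points are Fuchsian;
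\item[(ii)] no two distinct characteristic exponents at the same singular point
have equal real parts.
\end{itemize}
\end{tm}

If $R$ is constant, as it is for every Fuchsian equation, then \eqref{eq:pol} is
its own normalization and Theorem~\ref{th:main} is exactly the statement of
\cite{NS}. For nonconstant $R$ it describes all the exceptions to that
statement. The argument of \cite{NS} also yields a bound independent of the
solution, and we recover this too.

\begin{prop}\label{prop:unif}
If the normalization of \eqref{eq:pol} satisfies {\rm(i)} and {\rm(ii)}, then
for each admissible cut there is $N$ such that every nontrivial solution has at
most $N$ zeros off the cut, counted with multiplicities.
\end{prop}

\begin{rem}
The only earlier proof known to us is that of Novikov and Shapiro. It treats in
turn constant coefficients with simple exponents, multiple exponents, and
variable coefficients, and it uses the zero estimates of \cite{KY} and \cite{Y}.
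(We follow the preprint \cite{NS}. The abstract of the journal version
\cite{NS2} describes the same route; we have not seen its full text, where the
criterion may be worded differently.) Here the sufficiency in
Theorem~\ref{th:main} comes from a single comparison of leading terms, and
Proposition~\ref{prop:unif} from one inequality for polynomials and compactness.
We do not reproduce the explicit constants that \cite{NS} obtains as a
byproduct. The longest part of this note is the necessity of (i), which is
asserted in \cite{NS} without proof.
\end{rem}

\begin{rem}
Several ideas below are borrowed. The reduction to semistrips, the example behind
the necessity of (ii), and the plan of Step~4 (confine the zeros to places where
two terms are comparable, then count locally) come from \cite{NS}. Comparison of
terms is classical for exponential sums, see \cite{La}. Exponential factors like
$e^R$ are familiar in complex oscillation theory, see e.g.\ \cite{Br}. The
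category argument in Lemma~\ref{lm:ratio} imitates the standard proof that a
function takes some value infinitely often near an essential singularity, and
the use of translates there is Montel's method. Lemma~\ref{lm:disk} is a
non-effective form of a known estimate, see \cite{Y}.
\end{rem}

\section{Proofs}

The poles of $R$ lie in $S$, so division by $e^R$ changes no zeros and creates no
singular points outside $S$. Hence we may assume that \eqref{eq:pol} is
normalized. We keep the original set $S$. If one of its points has become
nonsingular, the exponents there are $0,\dots,k-1$, and (i), (ii) hold at it
automatically.

Near $p\in S$ use the coordinate $\zeta=(z-p)/\eps$, or $\zeta=1/(\eps z)$ if
$p=\infty$, with $\eps>0$ so small that the disks $\{|\zeta|\le1\}$ are disjoint.
Put $\zeta=e^{-t}$ and $x=\Re t$. The equation becomes
\begin{equation}\label{eq:log}
y^{(k)}+b_1(t)y^{(k-1)}+\dots+b_k(t)y=0,
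\end{equation}
with $2\pi i$-periodic coefficients holomorphic for $x\ge0$. Let $V$ be its space
of solutions. A \emph{semistrip} is a set
\[
\Pi_{\al,\beta}=\{t:\ |\Im t|<\al,\ \Re t>\beta\},\qquad \al>0,\ \beta\ge1 .
\]
By Liouville's formula and the normalization, the Wronskian of a basis of $V$
with respect to $t$ is
$W=c\,(dz/dt)^{k(k-1)/2}\prod_q(z-q)^{-c_q}$, where $c\ne0$. Thus
\begin{equation}\label{eq:W}
\log|W|=O(x)\quad\text{in every semistrip.}
\end{equation}

The point $p$ is Fuchsian exactly when all $b_j$ are bounded, that is,
holomorphic at $\zeta=0$. We use two textbook theorems on such points, see
\cite[Ch.~4]{CL} and \cite[\S19]{IY}.

\smallskip\noindent
\emph{Fuchs' theorem.} If for some $C$ every solution is $O(e^{Cx})$ as
$x\to+\infty$, $0\le\Im t\le2\pi$, then $p$ is Fuchsian.

\smallskip\noindent
\emph{Frobenius' theorem.} Let $p$ be Fuchsian, and let $\la$ run over the
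distinct roots of $\la^k+b_1(+\infty)\la^{k-1}+\dots+b_k(+\infty)$, with
multiplicities $m_\la$. (The characteristic exponents are the numbers $-\la$.)
Then $V$ has a basis such that, in every semistrip,
\begin{equation}\label{eq:Frob}
y_{\la,m}(t)=e^{\la t}\bigl(t^m+O(e^{-x/2})\bigr),\qquad 0\le m<m_\la .
\end{equation}
More precisely, the remainder is a polynomial in $t$ whose coefficients are
holomorphic in $\zeta$ and vanish at $\zeta=0$. Exponents differing by integers
are allowed.

\medskip
Steps 1--3 prove Theorem~\ref{th:main}. Step 4 is needed only for
Proposition~\ref{prop:unif}.

\medskip\noindent
Step 1. Necessity of (i) and (ii).

Let \eqref{eq:pol} be globally non-oscillating and fix $p\in S$. Then
\begin{equation}\label{eq:fin}
\text{every nonzero $y\in V$ has finitely many zeros in every semistrip.}
\end{equation}
Otherwise some $y\ne0$ has zeros $t_n$ with $\Re t_n\to+\infty$ and
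$\Im t_n\to\theta$. Cut along a smooth simple arc through the points of $S$ which
starts at $p$ in a direction other than $\arg\zeta=-\theta$. (If $S=\{p\}$, the
cut is just $p$.) A small sector around the direction $-\theta$ misses the cut.
Continuing $y$ from this sector, we get a solution with infinitely many zeros off
the cut, a contradiction.

\begin{lm}\label{lm:ratio}
Assume \eqref{eq:fin} and let $\al>0$.
\begin{itemize}
\item[(a)] There are $\beta$ and a solution $v$ without zeros in
$\Pi_{\al,\beta}$ such that $y/v$ is bounded in $\Pi_{\al,\beta}$ for each
$y\in V$.
\item[(b)] If a ratio $f=y_1/y_2$ of two solutions is bounded in some
$\Pi_{\al,\beta}$, then $f(x+s)-f(x)\to0$ as $x\to+\infty$, for each $s\in\bC$
with $|\Im s|<\al$.
\end{itemize}
\end{lm}

\begin{proof}
(a) For $n=1,2,\dots$, let $F_n\subset V$ consist of $0$ and the solutions
without zeros in $\Pi_{\al,n}$. These sets are closed by Hurwitz's theorem, and
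they cover $V$ by \eqref{eq:fin}. By Baire's theorem some $F_n$ has an interior
point $v\neq0$. Given $y\in V$, there is therefore $\delta>0$ such that $v-cy$
has no zeros in $\Pi_{\al,n}$ for any complex $c$ with $|c|<\delta$. This means
that $|y/v|\le1/\delta$ there.

(b) Otherwise Montel's theorem gives $x_n\to+\infty$ such that $f(x_n+t)$
converges, locally uniformly in $|\Im t|<\al$, to a function $F$ with
$F(s)\ne F(0)$. By Hurwitz's theorem the nontrivial solution $y_1-F(0)y_2$ has a
zero near $x_n$ for all large $n$, contrary to \eqref{eq:fin}.
\end{proof}

To prove (i), take $\al=2\pi k+2$ and $v,\beta$ as in (a). By Fuchs' theorem it
suffices to show that $\log|v|\le O(x)$ for $0\le\Im t\le2\pi$.

We first show this on average. The monodromy operator $(My)(t)=y(t+2\pi i)$ is an
automorphism of $V$; let $\chi$ be its characteristic polynomial. The ratio
$f=Mv/v$ is bounded by (a), so (b) gives
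\[
\frac{(M^jv)(x)}{v(x)}=\prod_{l=0}^{j-1}f(x+2\pi i l)=f(x)^j+o(1),
\qquad 0\le j\le k .
\]
Since $\chi(M)=0$, we get $\chi(f(x))\to0$. Being continuous, $f(x)$ tends to one
root of $\chi$, and this root is nonzero. Let $g$ be a branch of $\log v$ in
$\Pi_{\al,\beta}$. Then
\[
\frac{d}{dx}\int_x^{x+2\pi i}g(t)\,dt=g(x+2\pi i)-g(x)
\]
is a continuous logarithm of $f(x)$, so it has a finite limit. Hence
\begin{equation}\label{eq:mean}
\int_0^{2\pi}\log|v(x+i\theta)|\,d\theta=O(x).
\end{equation}

Next, for a basis $y_1,\dots,y_k$ of $V$ we have
\[
W(y_1,\dots,y_k)=v^k\,W(y_1/v,\dots,y_k/v).
\]
The last factor is bounded in $\Pi_{\al-1,\beta+1}$, by (a) and Cauchy's
estimates. In view of \eqref{eq:W}, the harmonic function $h=\log|v|+Cx$ is
positive in this semistrip if $C$ is large. By Harnack's inequality, for
$x\ge\beta+2$ the maximum of $h$ on the segment $[x,x+2\pi i]$ is at most a fixed
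multiple of its mean on that segment. The mean is $O(x)$ by \eqref{eq:mean},
which proves (i).

If (ii) fails at $p$, there are roots $\la,\mu$ with $\la-\mu=i\omega$, where
$\omega>0$. By \eqref{eq:Frob} the ratio
$f=y_{\la,0}/y_{\mu,0}=e^{i\omega t}(1+o(1))$ is bounded in a semistrip, and
$|f(x+\pi/\omega)-f(x)|\to2$. This contradicts (b).

\medskip\noindent
Step 2. Reduction to disks and semistrips.

Let $\Omega$ be the complement of an admissible cut. A finite tree in the sphere
is polygonal up to a homeomorphism of the sphere. So each $q\in\bC P^1$ has
arbitrarily small neighborhoods $U$ for which $U\cap\Omega$ has finitely many
components.

If $q\notin S$, take $U$ inside a coordinate disk such that the closed concentric
disk of twice the radius misses $S$. On each component of $U\cap\Omega$, a
solution in $\Omega$ agrees with a solution in the larger disk.

If $q\in S$, take $U$ inside $\Delta=\{|\zeta|<1/e\}$, and follow an edge from $q$
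until it first meets $\partial\Delta$. On this arc $\gamma$ the function
$\arg\zeta$ is bounded, because $\gamma$ has a tangent at $q$. A branch of $t$
maps $\Delta\setminus\gamma$ onto the region between two consecutive lifts of
$\gamma$, and hence into a semistrip. On each component of $U\cap\Omega$, a
solution in $\Omega$ thus agrees with a solution of \eqref{eq:log} in this
semistrip. (If there are no edges, the solutions are single-valued in
$\Delta\setminus\{q\}$, and we use $\Pi_{2\pi,1}$.)

Finitely many sets $U$ cover $\bC P^1$. It is therefore enough to count zeros in
the smaller disks above and in semistrips.

\medskip\noindent
Step 3. Sufficiency of (i) and (ii).

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
In the disks of Step 2 a nontrivial solution has finitely many zeros, since it is
holomorphic on their closures. In a semistrip, $|y_{\la,m}(t)|$ is comparable to
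$e^{x\Re\la}x^m$ for large $x$, and by (ii) the pairs $(\Re\la,m)$ are all
different. Expand a nonzero $y\in V$ in the basis \eqref{eq:Frob} and take the
lexicographically largest pair that occurs. Then
\[
y(t)=c\,e^{\la t}t^m\,(1+o(1)),\qquad c\ne0,
\]
uniformly in the semistrip as $x\to+\infty$. So the zeros of $y$ in the semistrip
form a bounded set, and this set is finite.
\end{proof}

\medskip\noindent
Step 4. A bound independent of the solution.

\begin{lm}\label{lm:disk}
Consider monic equations of order $k$ whose coefficients are holomorphic and
bounded by $B$ in $\{|t|<2r\}$. The number of zeros in $\{|t|\le r\}$ of their
nontrivial solutions, with multiplicities, is bounded in terms of $k,B,r$.
\end{lm}

\begin{proof}
Suppose that the number of zeros tends to infinity along a sequence of equations
and solutions. Scale the vectors of initial values at $0$ to have length one.
Along a subsequence these vectors converge, and by Montel's theorem so do the
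coefficients. The solutions then converge locally uniformly to a nontrivial
solution of the limit equation, which contradicts Hurwitz's theorem.
\end{proof}

\begin{lm}\label{lm:cluster}
Let {\rm(i)} and {\rm(ii)} hold at $p$, and let $\Pi=\Pi_{\al,\beta}$. There is
$D$ such that the zeros in $\Pi$ of any nonzero $y\in V$ can be covered by $k^2$
sets of diameter at most $D$.
\end{lm}

\begin{proof}
All constants below are independent of $y$. By \eqref{eq:Frob},
\[
y=\sum_\la y_\la,\qquad
y_\la=e^{\la t}\bigl(A_\la(t)+O(\|A_\la\|e^{-x/2})\bigr),
\]
where $A_\la$ is a polynomial of degree less than $m_\la$ and
$\|A\|=\max_{|s|\le1}|A(s)|$. We keep only the $n\le k$ terms with $A_\la\ne0$.
Discard from $\Pi$ the unit disks around the roots of these polynomials; there
are at most $k-n$ of them. For a remaining point $t$, comparison of linear
factors gives
\begin{equation}\label{eq:poly}
|A_\la(s)|\le(1+|s-t|)^k\,|A_\la(t)|\qquad\text{for all } s\in\bC .
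\end{equation}
In particular $\|A_\la\|\le(2+|t|)^k|A_\la(t)|$. So, after we also discard a
fixed bounded part of $\Pi$, each $|y_\la(t)|$ is within a factor $2$ of
$|e^{\la t}A_\la(t)|\neq0$.

At a remaining zero $t$ of $y$ there must be at least two summands, and the two
largest, say $y_\la$ and $y_\mu$, have moduli within a factor $k$ of each other.
Hence
\[
\frac1{4k}\le\left|e^{(\la-\mu)t}\,\frac{A_\la(t)}{A_\mu(t)}\right|\le4k .
\]
If $s$ is another remaining zero with the same pair $\{\la,\mu\}$, then
\eqref{eq:poly}, applied at both points, yields
\[
\exp\bigl|\Re\bigl((\la-\mu)(s-t)\bigr)\bigr|\le16k^2(1+|s-t|)^{2k}.
\]
Since $\Re(\la-\mu)\ne0$ and $|\Im(s-t)|<2\al$, this bounds $|s-t|$. Thus each
pair accounts for one set of bounded diameter. In total we have used at most
$(k-n)+1+\binom n2\le k^2$ sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unif}]
Lemma~\ref{lm:disk} gives a uniform bound in the disks of Step~2. By
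Lemma~\ref{lm:cluster}, the zeros in a semistrip lie in a bounded number of disks
of radius $1/2$ centered in it. The coefficients of \eqref{eq:log} are bounded
for $x\ge0$, so Lemma~\ref{lm:disk} gives one bound for all these disks.
\end{proof}

\end{document}
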